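\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\ESP}{\mathbb{E}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\sas}{\mathcal{S}\alpha\mathcal{S}}
\newcommand{\sbs}{\mathcal{S}\beta\mathcal{S}}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\sing}{\mathrm{sing}}

\newtheorem{Theo}{Theorem}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Rem}{Remark}[section]

\title{Symmetric stable processes: the equivalence-singularity dichotomy and estimation from a single path}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By the Feldman--H\'ajek theorem, the laws of two Gaussian processes are either equivalent or singular. This is the basic tool for deciding which parameters of a Gaussian model can be recovered from one path. For symmetric $\al$-stable ($\sas$) processes, such as Linear Multifractional Stable Motion (LMSM), that question has been treated one model at a time. In 1982, Chatterji and Ramaswamy conjectured that the Gaussian dichotomy extends to stable laws.

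We settle this conjecture and identify the only obstruction to it. If two $\sas$ laws $\mu$ and $\nu$ are not singular, then $\mu$ is absolutely continuous with respect to $\nu$ if and only if the convolution of $\nu$ with the L\'evy measure of $\mu$ is. Hence the dichotomy holds whenever the two L\'evy measures are equivalent; in general it fails, for every $\al<2$. We deduce that, in any model which is a weighted sum of finitely many independent $\sas$ processes, the identifiable part of the weights has a strongly consistent estimator. We also show that one path of a stable process identifies $\al$ exactly when it identifies the scale. As applications, we obtain the singularity of LMSMs with distinct parameters without any assumption on their Hurst functions, and an explicit estimator of $\al$ which only requires an ergodic stable tangent process at one point.
\end{abstract}

\medskip
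{\it Running head}: Equivalence and singularity of stable processes

\section{Introduction and statement of the main results}

Let $\al\in(0,2]$, and let $\mathrm{Z}_\al$ be a symmetric $\al$-stable ($\sas$) L\'evy process on $\R$. The Linear Multifractional Stable Motion (LMSM) of Stoev and Taqqu \cite{StT}, whose Hurst function $H(\cdot)$ takes values in $(0,1)$, is the process $Y(t)=\XX(t,H(t))$, where
\begin{equation}\label{eq:field}
\XX(u,v)=\int_\R\Big\{(u-s)_+^{v-1/\al}-(-s)_+^{v-1/\al}\Big\}\,\mathrm{Z}_\al(ds),
\end{equation}
and $(x)_+^\kappa$ equals $x^\kappa$ for $x>0$ and $0$ otherwise. A constant $H(\cdot)$ gives Linear Fractional Stable Motion (LFSM). Ayache and Hamonier \cite{AH15} proved that one path of $Y$ on a compact interval determines $H(\cdot)$ and $\al$. Their wavelet estimators converge almost surely when $\al\in(1,2)$, $H(\cdot)>1/\al$, and the H\"older exponent of $H(\cdot)$ exceeds its maximum.

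Many results of this kind are now available. See \cite{AH17,Dang} for LMSM, \cite{DI,MOP} for LFSM and some other self-similar processes, \cite{MP} for sums of independent LFSMs, \cite{LG} for multistable processes, and \cite{Ay,HS} for Harmonizable Fractional Stable Motion (HFSM), whose increments are not ergodic. Each of them uses specific features of its model. Behind all of them lies a general question: \emph{which parameters of a stable process can be recovered from a single path?}

Two values of a parameter can be told apart with certainty only when the corresponding laws are singular. For Gaussian processes, Feldman \cite{Fe} and H\'ajek \cite{Ha} proved that two laws which are not singular are equivalent, and the theory of inference from one path is built on this dichotomy (see \cite{Stein}). Chatterji and Ramaswamy \cite{CR} conjectured that it also holds for symmetric stable processes. Marques and Cambanis \cite{MC} discussed the conjecture and confirmed it for classes which reduce to Kakutani's theorem on product measures, such as independently scattered measures and harmonizable processes observed on the whole line; see also \cite{Mar}. To our knowledge, the general problem has remained open. Stable laws have no explicit densities, and two of them cannot in general be reduced simultaneously to product form, so the usual Gaussian proofs do not carry over.

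We shall use the following notations.
\begin{itemize}
\item $T=\{t_1,t_2,\ldots\}$ is a countable set, and laws of processes are Borel probability measures on $\R^T$. Countability is no restriction: over an arbitrary index set, singularity means singularity on some countable subset, and absolute continuity means absolute continuity on every countable subset. We write $\ll$, $\sim$ and $\perp$ for absolute continuity, equivalence and singularity.
\item The Fourier transform of a finite measure $\rho$ on $\R^T$ is $\widehat\rho(\xi)=\int e^{i\langle\xi,x\rangle}\rho(dx)$, where $\xi\in\R^T$ has finitely many non-zero coordinates. A law $\mu$ is $\sas$ when $\widehat\mu=e^{-\psi_\mu}$, with $\psi_\mu\ge0$ and $\psi_\mu(c\xi)=|c|^\al\psi_\mu(\xi)$ for all real $c$.
\item When $\al<2$, such a $\mu$ is the law of a process $\{\int f_t\,dM:t\in T\}$, where $M$ is a $\sas$ random measure with $\sigma$-finite control measure $m$ \cite[Chapter 13]{ST}. Its \emph{L\'evy measure} $\Lambda_\mu$ is the image of $c_\al|r|^{-1-\al}dr\,m(ds)$ under $(r,s)\mapsto(rf_t(s))_{t\in T}$, restricted to $\R^T\setminus\{0\}$. The constant $c_\al$ is such that
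$$
\psi_\mu(\xi)=\int\big(1-\cos\langle\xi,w\rangle\big)\Lambda_\mu(dw),
$$
and $\Lambda_\mu$ depends only on $\mu$. When $\al=2$, we set $\Lambda_\mu=0$.
\item An estimator is a sequence of Borel functions of $(x(t_1),\ldots,x(t_n))$. It is \emph{strongly consistent} if it converges almost surely to its target, for every value of the parameter.
\end{itemize}

Our central result is the following.

\begin{Theo}\label{th:FH}
Let $\al\in(0,2]$, and let $\mu$ and $\nu$ be two $\sas$ laws on $\R^T$. Consider the condition
\begin{equation}\label{eq:jump}
\Lambda_\mu*\nu\ll\nu .
\end{equation}
The following three assertions are equivalent.
\begin{itemize}
\item[(i)] $\mu\ll\nu$.
\item[(ii)] $\mu$ and $\nu$ are not singular, and (\ref{eq:jump}) holds.
\item[(iii)] Both $(\psi_\nu-\psi_\mu)e^{-\psi_\nu}$ and $(\psi_\nu-\psi_\mu)e^{-\psi_\mu}$ are Fourier transforms of finite signed measures, and (\ref{eq:jump}) holds.
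\end{itemize}
Moreover, for each $\al\in(0,2)$, there are two stationary $\sas$ sequences whose laws are not singular, although neither is absolutely continuous with respect to the other.
\end{Theo}

\begin{Rem}\label{rem:FH}
\begin{enumerate}
\item The process of law $\mu$ is a sum of infinitely many Poissonian jumps $w\in\R^T$. Condition (\ref{eq:jump}) says that adding just one of them to the process of law $\nu$ leaves its law absolutely continuous with respect to $\nu$. So the conjecture of \cite{CR} is false, but a single jump is the only thing that can make it fail.
\item One always has $\Lambda_\nu*\nu\ll\nu$, see (\ref{eq:self}). Hence (\ref{eq:jump}) holds when $\Lambda_\mu\ll\Lambda_\nu$, and \emph{two $\sas$ laws with equivalent L\'evy measures are either equivalent or singular}. This covers $\int f_t\,dM$ and $\int f_t\,dM'$, for any kernel and any set of observation times, as soon as the two control measures are equivalent. Harmonizable processes with positive spectral densities, observed on a bounded interval, are an example.
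\item If $\mu$ and $\nu$ are not singular, both are absolutely continuous with respect to the $\sas$ law of exponent $(\psi_\mu+\psi_\nu)/2$. Indeed, this law has L\'evy measure $(\Lambda_\mu+\Lambda_\nu)/2$ and, like $\mu$ and $\nu$, it is bounded below by the image of $(\mu\wedge\nu)*(\mu\wedge\nu)$ under $x\mapsto2^{-1/\al}x$.
\item For $\al=2$, condition (\ref{eq:jump}) is empty, and one recovers the Feldman--H\'ajek dichotomy for centered processes. Our proof does not use it.
\end{enumerate}
\end{Rem}

For an uncountable family of laws, pairwise singularity does not by itself produce an estimator. The next theorem shows that it does when the unknown parameters are the weights of finitely many $\sas$ components.

\begin{Theo}\label{th:est}
Let $X_1,\ldots,X_d$ be independent $\sas$ processes on $T$, with exponents $\psi_1,\ldots,\psi_d$. For $a\in(0,+\infty)^d$, let $Q_a$ be the law of $X^a=\sum_{l=1}^d a_l^{1/\al}X_l$. Let $V$ be the linear space of the $v\in\R^d$ such that
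$$
\Big(\sum_l v_l\psi_l\Big)\exp\Big(-\sum_l\psi_l\Big)
$$
is the Fourier transform of a finite signed measure, and let $\Pi$ be the orthogonal projection on $V^\perp$. Then $Q_a\sim Q_b$ whenever $\Pi a=\Pi b$, and $\Pi a$ has a strongly consistent estimator.
\end{Theo}

The third theorem determines, among all symmetric stable processes, those whose stability parameter is identifiable from one path.

\begin{Theo}\label{th:alpha}
Let $X$ be a $\sas$ process on $T$, with $\al\in(0,2]$ and exponent $\psi$. Exactly one of the following two cases occurs.
\begin{itemize}
\item[(a)] In the model $\{cX:c>0\}$, the scale $c$ has a strongly consistent estimator, and the law of $X$ is singular with respect to every $\sbs$ law with $\beta\neq\al$.
\item[(b)] The laws of the processes $cX$, $c>0$, are all equivalent and, for each $\beta\in(0,\al)$, the law of $X$ is equivalent to a $\sbs$ law.
\end{itemize}
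Case (b) occurs if and only if $\psi e^{-\psi}$ is the Fourier transform of a finite signed measure.
\end{Theo}

\begin{Rem}
\begin{enumerate}
\item To separate $X$ from all symmetric stable processes of another index, whatever their dependence structure, it is thus enough to separate $X$ from $2X$. Finite families and sub-Gaussian processes belong to case (b).
\item Theorems~\ref{th:FH} and~\ref{th:alpha} together also cover different indices. If a $\sas$ law and a $\sbs$ law, with $\beta<\al$, are not singular, then the first one is equivalent to a $\sbs$ law, to which Theorem~\ref{th:FH} applies.
\item The conclusion on $\al$ in case (a) concerns pairs of laws. Every $\sas$ law is a mixture of centered Gaussian laws \cite[Section 3.11]{ST}, so an estimator of $\al$ always requires some restriction on the model. Proposition~\ref{pr:univ} shows that a weak one suffices.
\end{enumerate}
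\end{Rem}

We now return to multifractional processes. As far as singularity is concerned, all the regularity assumptions of \cite{AH15} can be dropped; $H(\cdot)$ need not even be measurable.

\begin{Prop}\label{pr:LMSM}
Let $I\subset[0,+\infty)$ be a compact interval with non-empty interior, $\al\in(0,2]$, and $H:I\to(0,1)$ an arbitrary function. The LMSM with parameters $(\al,H)$, restricted to a suitable countable subset of $I$, belongs to case (a). Two LMSMs with parameters $(\al,H)$ and $(\al',H')$ have singular laws on $I$, unless $\al=\al'$ and $H=H'$ almost everywhere.
\end{Prop}

Explicit estimators can be obtained from local self-similarity alone. Let $Y$ be any real-valued process, not necessarily stable. Assume that, for some $t_0\in\R$ and $H_0>0$,
\begin{equation}\label{eq:lass}
\big\{r^{-H_0}\big(Y(t_0+ru)-Y(t_0)\big):u>0\big\}\xrightarrow[r\to0^+]{\mathrm{fdd}}\{L(u):u>0\},
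\end{equation}
where $L$ is $\sas$ and $L(1)$ is not degenerate. Then $L$ is self-similar, so the sequence $\zeta_j=2^{jH_0}L(2^{-j})$, $j\in\Z$, is stationary. Set $d_j=Y(t_0+2^{-j})-Y(t_0)$ and
$$
M_J=\max_{\theta\in[0,2\pi]}\Big|\frac1J\sum_{j=1}^Je^{i\log|d_j|+ij\theta}\Big|,
\qquad
g(x)=\Big(\frac{2\tanh(\pi/2)}{x\sinh(\pi/x)}\Big)^{1/2},
$$
where terms with $d_j=0$ are omitted. With $g(0)=0$, the function $g$ is continuous and strictly increasing on $[0,2]$.

\begin{Prop}\label{pr:univ}
Assume (\ref{eq:lass}), and that $(\zeta_j)$ is ergodic. Let $\widehat\al_J=g^{-1}\big(\min\{M_J,g(2)\}\big)$, and let $\widehat H_J$ be a median of the numbers $-j^{-1}\log_2|d_j|$, $1\le j\le J$. Then $(\widehat\al_J,\widehat H_J)\to(\al,H_0)$ in probability. The convergence is almost sure if $L$ is defined on the same probability space as $Y$ and
\begin{equation}\label{eq:coupl}
2^{jH_0}d_j-\zeta_j\xrightarrow[j\to+\infty]{a.s.}0 .
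\end{equation}
\end{Prop}

\begin{Rem}\label{rem:univ}
The sequence $(\zeta_j)$ is ergodic when $L$ is a LFSM or a HFSM. Condition (\ref{eq:coupl}) holds for LMSM and for its harmonizable counterpart, with $H_0=H(t_0)$, as soon as $H(t)-H(t_0)=O(|t-t_0|^\gamma)$ for some $\gamma>H(t_0)$. The same estimators are therefore strongly consistent in both models, for all $\al\in(0,2]$ and $H(t_0)\in(0,1)$. We make no claim about rates of convergence.
\end{Rem}

Several classical ideas enter the proofs. The principle that a total variation bound smaller than $2$ forces analyticity goes back to Kato \cite{Ka} and Beurling \cite{Be}, for operator semigroups. We combine it with the binomial smoothing behind Mineka's coupling \cite{Mi}, with Marchaud's inequality between first and second differences, and with the usual Taylor expansion of a holomorphic semigroup. The estimator in Theorem~\ref{th:est} starts from Doob's martingale argument \cite{Do}. Ergodicity of self-similar processes under scaling, on which Proposition~\ref{pr:univ} rests, was studied by Takashima \cite{Ta}, and estimating $H_0$ from $\log|d_j|/j$ is standard.

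Theorem~\ref{th:FH} is proved in Section~\ref{sec:FH}, Theorems~\ref{th:est} and~\ref{th:alpha} in Section~\ref{sec:est}, and the two propositions in Section~\ref{sec:appl}. The following standard facts are used throughout.
\begin{itemize}
\item The finite complex measures on $\R^T$ form a commutative Banach algebra $\M$ under convolution, for the total variation norm $\|\cdot\|$. \emph{From now on, convolution is written as a product.} If $\rho'\ll\rho$ and $\sigma'\ll\sigma$, with $\rho,\sigma\ge0$, then $\rho'\sigma'\ll\rho\sigma$. The measures absolutely continuous with respect to a given law form a closed subspace of $\M$.
\item For $t>0$, let $\Theta_t\rho$ be the image of $\rho$ under $x\mapsto t^{1/\al}x$. The map $\Theta_t$ is an isometric automorphism of $\M$ which preserves $\le$, $\ll$ and $\perp$. For a $\sas$ law $\mu$, set $\mu^t=\Theta_t\mu$ and $\mu^0=\delta_0$. Then $\mu^t$ has exponent $t\psi_\mu$, and $\mu^s\mu^t=\mu^{s+t}$.
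\item Let $\al<2$. For a finite $F\subset T$, let $|w|_F$ be the Euclidean norm of $(w(t))_{t\in F}$. For $r>0$, the restriction $\Lambda_{F,r}$ of $\Lambda_\mu$ to $\{|w|_F>r\}$ is finite. Separating large jumps from small ones gives, for $h>0$,
\begin{equation}\label{eq:split}
\mu^h=\sigma_h\,e^{-h\|\Lambda_{F,r}\|}\sum_{n\ge0}\frac{(h\Lambda_{F,r})^n}{n!},
\qquad
\int|z|_F^2\,\sigma_h(dz)=h\int_{|w|_F\le r}|w|_F^2\,\Lambda_\mu(dw)<+\infty,
\end{equation}
where $\sigma_h$ is a probability measure. In particular,
\begin{equation}\label{eq:self}
\Lambda_{F,r}\,\mu^h\ll\mu^h\ \text{ for all $F$ and $r$},\qquad\text{and so}\qquad\Lambda_\mu*\mu^h\ll\mu^h .
\end{equation}
\end{itemize}

\section{Proof of Theorem~\ref{th:FH}}\label{sec:FH}

We join $\nu$ to $\mu$ by the $\sas$ laws
$$
P_s=\mu^s\nu^{1-s},\quad s\in[0,1];\qquad\text{thus}\quad\widehat{P_s}=e^{-\psi_\nu+s\chi},\quad\text{where }\chi=\psi_\nu-\psi_\mu .
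$$
The proof has three steps. Non-singularity makes this path continuous in total variation at its endpoints. Scaling turns continuity into analyticity. Finally, (\ref{eq:jump}) makes the derivative at $s=0$ absolutely continuous with respect to $\nu$, and the whole Taylor series inherits this property.

\begin{Prop}\label{pr:cont}
If $\mu$ and $\nu$ are not singular, then $\|P_h-\nu\|\to0$ as $h\to0^+$.
\end{Prop}

\begin{Prop}\label{pr:anal}
One has $\|P_h-\nu\|\to0$ as $h\to0^+$ if and only if $\chi e^{-\psi_\nu}=\widehat G$ for some finite signed measure $G$. In this case, for all $h\in[0,1]$ such that $eh\|G\|<1$,
\begin{equation}\label{eq:series}
P_h=\nu+\sum_{k\ge1}\frac{(kh)^k}{k!}\big(\Theta_{1/k}G\big)^k ,
\end{equation}
and the $k$-th term has norm at most $(eh\|G\|)^k$.
\end{Prop}

\begin{Prop}\label{pr:G}
If the measure $G$ of Proposition~\ref{pr:anal} exists and (\ref{eq:jump}) holds, then $G\ll\nu$.
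\end{Prop}

Let us first see how these three statements fit together.

\begin{proof}[Proof of the equivalence of (i), (ii) and (iii)]
\emph{(ii) implies (iii).} Apply Propositions~\ref{pr:cont} and~\ref{pr:anal} to $(\mu,\nu)$, and then to $(\nu,\mu)$.

\emph{(iii) implies (i).} By Proposition~\ref{pr:G}, $G\ll\nu$. Hence $\Theta_{1/k}G\ll\nu^{1/k}$, and $(\Theta_{1/k}G)^k\ll\nu$ for every $k$. By (\ref{eq:series}), $P_h\ll\nu$ for some $h\in(0,1)$. For each $s\in[0,1)$, it follows that
$$
P_{s+(1-s)h}=\mu^s\,\Theta_{1-s}P_h\ll\mu^s\,\Theta_{1-s}\nu=P_s .
$$
By induction, $P_{s_n}\ll\nu$, where $s_n=1-(1-h)^n$. Proposition~\ref{pr:anal}, with $\mu$ and $\nu$ interchanged, gives $\|P_{s_n}-\mu\|\to0$. Therefore $\mu\ll\nu$.

\emph{(i) implies (ii).} The two laws are clearly not singular. For $h\in(0,1)$ one has $\mu^h\ll\nu^h$, so $P_h\ll\nu$. By (\ref{eq:self}), $\Lambda_{F,r}P_h\ll P_h\ll\nu$. Letting $h\to0$ and using Proposition~\ref{pr:cont}, we get $\Lambda_{F,r}\,\nu\ll\nu$. Since $F$ and $r$ are arbitrary, (\ref{eq:jump}) holds.
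\end{proof}

The proof of Proposition~\ref{pr:cont} rests on the structure of the set
$$
\B=\Big\{\rho\in\M:\lim_{h\to0^+}\|\rho\,(\mu^h-\nu^h)\|=0\Big\}.
$$
A \emph{test function} is a bounded Lipschitz function of finitely many coordinates. Test functions are dense in $\mathrm{L}^1(\rho)$ for every finite $\rho\ge0$. The measure with density $f$ with respect to $\rho$ is denoted by $f\cdot\rho$.

\begin{Lem}\label{le:ideal}
The set $\B$ is a closed ideal of $\M$, and it is invariant under every $\Theta_t$. If $\rho\in\B$ is nonnegative and $\rho'\in\M$ satisfies $\rho'\ll\rho$, then $\rho'\in\B$.
\end{Lem}

\begin{proof}[Proof of Lemma~\ref{le:ideal}]
Clearly $\B$ is an ideal, and it is closed because $\|\mu^h-\nu^h\|\le2$. Invariance follows from the identity $(\Theta_t\rho)(\mu^{th}-\nu^{th})=\Theta_t\big(\rho(\mu^h-\nu^h)\big)$.

Since $\B$ is closed, it suffices to prove the last assertion for $\rho'=f\cdot\rho$, with $f$ a test function. For a probability measure $\sigma$, the measure $(f\cdot\rho)\sigma-f\cdot(\rho\sigma)$ is the image of $(f(x)-f(x+z))\rho(dx)\sigma(dz)$ under $(x,z)\mapsto x+z$. Its norm is thus at most
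$$
\|\rho\|\int\sup_x|f(x+z)-f(x)|\,\sigma(dz),
$$
which tends to $0$ with $h$ when $\sigma=\mu^h$ or $\sigma=\nu^h$. Consequently,
$$
\|(f\cdot\rho)(\mu^h-\nu^h)\|\le\|f\|_\infty\|\rho(\mu^h-\nu^h)\|+o(1),
$$
and the right-hand side tends to $0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:cont}]
Write $\mu\wedge\nu=p\lambda$, where $p\in(0,1]$ and $\lambda$ is a probability measure, and set $\tau=(\mu+\nu)/2$.

We first show that $\mu\nu\in\B$. By the binomial formula,
$$
\tau^k(\mu-\nu)=2^{-k}\sum_{j=0}^{k+1}\bigg(\binom{k}{j-1}-\binom kj\bigg)\mu^j\nu^{k+1-j}.
$$
Binomial coefficients being unimodal, $\|\tau^k(\mu-\nu)\|\le b_k:=2^{1-k}\max_j\binom kj$, and $b_k\to0$. Since $\mu\nu\ge p\lambda\nu$ and $\mu\nu\ge p\lambda\mu$, we can write $\mu\nu=p\lambda\tau+\rho_1$, where $\rho_1\ge0$ has mass $1-p$. Hence
$$
\|(\mu\nu)^n(\mu-\nu)\|\le\sum_{k=0}^n\binom nkp^k(1-p)^{n-k}b_k\xrightarrow[n\to+\infty]{}0 .
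$$
Applying $\Theta_{1/h}$, and denoting the integer part by $[\cdot]$, we obtain
$$
\|\mu\nu(\mu^h-\nu^h)\|=\|\mu^{1/h}\nu^{1/h}(\mu-\nu)\|\le\|(\mu\nu)^{[1/h]}(\mu-\nu)\|\xrightarrow[h\to0^+]{}0 .
$$

We next show that $\nu\in\B$. As $p^2\lambda^2\le\mu\nu$, Lemma~\ref{le:ideal} gives $\lambda^2\in\B$. Also $\nu^2=p^2\lambda^2+\rho_2$, where $\rho_2\ge0$ has mass $1-p^2$. Since $\B$ is an ideal, $\nu^{2n}-\rho_2^n\in\B$ for every $n\ge1$. Applying $\Theta_{1/(2n)}$, we see that the distance from $\nu$ to $\B$ is at most $(1-p^2)^n$. As $\B$ is closed, $\nu\in\B$.

Therefore $\nu^{1/2}\in\B$. For $h\le1/2$, one has $\|P_h-\nu\|=\|\nu^{1-h}(\mu^h-\nu^h)\|\le\|\nu^{1/2}(\mu^h-\nu^h)\|$, which tends to $0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:anal}]
Suppose that $G$ exists. The Fourier transform of $\Theta_{1/k}G$ is $k^{-1}\chi e^{-\psi_\nu/k}$, so that of the $k$-th term in (\ref{eq:series}) is $(h\chi)^ke^{-\psi_\nu}/k!$. The bound on its norm follows from $k^k\le e^kk!$. Thus the right-hand side of (\ref{eq:series}) converges in $\M$, and has the same Fourier transform as $P_h$. This proves (\ref{eq:series}), and hence that $\|P_h-\nu\|\to0$.

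Conversely, suppose that $\omega_j=\|P_{2^{-j}}-\nu\|$ tends to $0$. For $h\le1/2$,
$$
(P_{2h}-\nu)-2(P_h-\nu)=\big(\Theta_{1/2}(P_{2h}-\nu)\big)^2,
$$
since both sides have Fourier transform $e^{-\psi_\nu}(e^{h\chi}-1)^2$. Set $G_j=2^j(P_{2^{-j}}-\nu)$. Taking $h=2^{-j-1}$, we get
$$
2\omega_{j+1}\le\omega_j+\omega_j^2\qquad\text{and}\qquad\|G_{j+1}-G_j\|\le2^j\omega_j^2 .
$$
For large $j$ one has $\omega_j\le1/3$, and then $\omega_{j+1}\le\frac23\omega_j$. It follows that $\|G_{j+1}-G_j\|=O((8/9)^j)$. So $G_j$ converges in $\M$ to a signed measure $G$, and
$$
\widehat G=\lim_j2^j\big(e^{2^{-j}\chi}-1\big)e^{-\psi_\nu}=\chi e^{-\psi_\nu}.\qedhere
$$
\end{proof}

We come to Proposition~\ref{pr:G}. Condition (\ref{eq:jump}) takes care of the large jumps of $\mu^h$. The difficulty is to exclude that the small jumps, acting together, push a mass of order $h$ into a $\nu$-null set. The idea is that a sum of two independent copies can only be pushed into a null set if the same perturbation pushes each copy into one, and that this is too unlikely.

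\begin{proof}[Proof of Proposition~\ref{pr:G}]
Let $\sing(\rho)$ be the part of $\rho\in\M$ which is singular with respect to $\nu$. The map $\sing$ is a positive linear contraction. Set $K=\sing(G)$, $\kappa=\|K\|$ and $\delta(h)=\|\sing(P_h)\|$. By (\ref{eq:series}), $\|P_h-\nu-hG\|=O(h^2)$. Therefore,
\begin{equation}\label{eq:K}
\|\sing(P_h)-hK\|=O(h^2),\qquad K\ge0,\qquad\delta(h)=\kappa h+O(h^2).
\end{equation}
We must show that $\kappa=0$.

For $h\in(0,1)$, choose a $\nu$-null set $N_h$ such that $\sing(P_h)$ is the restriction of $P_h$ to $N_h$. Let $U$, $U'$ and $Z$ be independent, with respective laws $\nu^{1-h}$, $\nu^{1-h}$ and $\mu^h$. Consider the events
$$
E=\{U+Z\in N_h\}\qquad\text{and}\qquad E'=\{U'+Z\in N_h\}.
$$
Each of them has probability $\delta(h)$.

\emph{Lower bound for $\PR(E\cap E')$.} On the complement of $E$, the law of $U+Z$ is absolutely continuous with respect to $\nu$. Since $U'$ is independent of $(U,Z)$, the law of $U+U'+Z$ on this complement is absolutely continuous with respect to $\nu^{2-h}=\Theta_{2-h}\nu$. The same is true on the complement of $E'$. Now the full law of $U+U'+Z$ is $\mu^h\nu^{2-2h}=\Theta_{2-h}P_{h/(2-h)}$, whose singular part with respect to $\Theta_{2-h}\nu$ has mass $\delta(h/(2-h))$. Hence
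\begin{equation}\label{eq:lower}
\PR(E\cap E')\ge\delta\Big(\frac h{2-h}\Big)=\frac{\kappa h}2+O(h^2).
\end{equation}

\emph{Upper bound for $\PR(E\cap E')$.} Fix $\eps>0$. Since $K\perp\nu$, there is a test function $f$ with values in $[0,1]$ such that
$$
\int f\,d\nu\le\eps\qquad\text{and}\qquad\int(1-f)\,dK\le\eps .
$$
Choose a finite $F\subset T$ and $\eta>0$ such that $|f(x+z)-f(x)|\le\eps$ whenever $|z|_F\le\eta$. Then
$$
1\le\big(1-f(U+Z)\big)+f(U)+\eps+\mathbf 1_{\{|Z|_F>\eta\}} .
$$
Integrate this over $E\cap E'$. Enlarge the domain to $E'$ for the term $f(U)$, and to $E$ for the other three terms. As $U$ is independent of $E'$, we get
\begin{equation}\label{eq:upper}
\PR(E\cap E')\le\int(1-f)\,d\,\sing(P_h)+\delta(h)\int f\,d\nu^{1-h}+\eps\delta(h)+\PR\big(E\cap\{|Z|_F>\eta\}\big).
\end{equation}
By (\ref{eq:K}) and the continuity of $f$, the sum of the first three terms is at most $(1+2\kappa)\eps h+o(h)$.

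We claim that the last term is $o(h)$. For $\al=2$, this follows from the Gaussian tail bound, since $Z$ is $h^{1/2}$ times a process of law $\mu$. For $\al<2$, fix $r>0$ and use (\ref{eq:split}) to write $Z=Z_1+Z_2$. Here $Z_1$ has law $\sigma_h$, and $Z_2$ is an independent sum of a Poisson number $\mathcal N$ of jumps. Since $1/n!\le1/(n-1)!$, the law of $Z$ on the event $\{\mathcal N\ge1\}$ is bounded above by $h\Lambda_{F,r}\,\mu^h$. Thus
$$
\PR\big(E\cap\{\mathcal N\ge1\}\big)\le h\,(\Lambda_{F,r}P_h)(N_h)\le h\,(\Lambda_{F,r}\,\nu)(N_h)+h\|\Lambda_{F,r}\|\,\|P_h-\nu\|=O(h^2),
$$
because $(\Lambda_{F,r}\,\nu)(N_h)=0$ by (\ref{eq:jump}). On $\{\mathcal N=0\}$ one has $Z=Z_1$, so Markov's inequality and (\ref{eq:split}) give
$$
\limsup_{h\to0^+}h^{-1}\PR\big(E\cap\{|Z|_F>\eta\}\big)\le\eta^{-2}\int_{|w|_F\le r}|w|_F^2\,\Lambda_\mu(dw).
$$
Letting $r\to0$ proves the claim.

Comparing (\ref{eq:lower}) with (\ref{eq:upper}), we obtain $\kappa/2\le(1+2\kappa)\eps$. Since $\eps$ is arbitrary, $\kappa=0$.
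\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{th:FH}]
It remains to construct the counterexample, which is a sum of two sub-Gaussian sequences. Let $\al<2$. Let $S_1,S_2$ be positive random variables with Laplace transform $\exp(-x^{\al/2})$; their density is positive on $(0,+\infty)$. Let $\gamma_k,\gamma'_k$, $k\in\Z$, be standard Gaussian, all these variables being independent. Given linearly independent vectors $u,v\in[0,+\infty)^2$, set
$$
(R,R')=S_1u+S_2v,\qquad X(k)=\sqrt R\,\gamma_k+\sqrt{R'}\,(\gamma'_k+\gamma'_{k+1}).
$$
The sequence $X$ is stationary. For two nonnegative quadratic forms $q$ and $q'$, its Fourier transform is
$$
\ESP\,e^{-Rq-R'q'}=\exp\big(-(u_1q+u_2q')^{\al/2}-(v_1q+v_2q')^{\al/2}\big),
$$
so $X$ is $\sas$.

The empirical means of $X(k)^2$ and of $X(k)X(k+1)$ converge almost surely to $R+2R'$ and $R'$. Thus $(R,R')$ is a measurable function of $X$. Neither this function nor the conditional law of $X$ given $(R,R')$ depends on $(u,v)$. Hence, for two choices of $(u,v)$, the laws of $X$ satisfy the same relations of singularity and absolute continuity as the laws of $(R,R')$. The law of $(R,R')$ is equivalent to Lebesgue measure on the cone generated by $u$ and $v$. The cones generated by $\{(1,0),(1,2)\}$ and by $\{(2,1),(0,1)\}$ have an open set in common, and each contains an open set disjoint from the other. This gives the required pair.
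\end{proof}

\section{Proofs of Theorems~\ref{th:est} and~\ref{th:alpha}}\label{sec:est}

To prove Theorem~\ref{th:est}, we make the parameter random and study its conditional characteristic function given the path. In each direction, this function either has modulus one or decays quickly. The first alternative yields an estimator. The second yields non-singularity, and hence equivalence, by the following consequence of Theorem~\ref{th:FH}.

\begin{Lem}\label{le:V}
One has $Q_a\sim Q_b$ if $a-b\in V$, and $Q_a\perp Q_b$ otherwise.
\end{Lem}

\begin{proof}[Proof of Lemma~\ref{le:V}]
For $v\in\R^d$ write $\psi_v=\sum_lv_l\psi_l$, so that $Q_a$ has exponent $\psi_a$. Let $a,b\in(0,+\infty)^d$, and suppose that $\psi_ve^{-\psi_a}=\widehat G$. For $t>0$ small enough, $b-ta\in(0,+\infty)^d$, and $t^{-1}(\Theta_tG)Q_{b-ta}$ has Fourier transform $\psi_ve^{-\psi_b}$. Thus, whatever $a$ is, $\psi_ve^{-\psi_a}$ is the Fourier transform of a finite signed measure exactly when $v\in V$. The L\'evy measures of the laws $Q_a$ are all equivalent, so (\ref{eq:jump}) holds for any two of these laws, by (\ref{eq:self}). Theorem~\ref{th:FH} now gives the lemma.
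\end{proof}

Let $A$ be a random vector in $(0,+\infty)^d$, independent of $X_1,\ldots,X_d$. We call $A$ \emph{full} if its law is equivalent to Lebesgue measure on this orthant.

\begin{Lem}\label{le:post}
If $A$ is full, then $\Pi A$ is almost surely equal to a Borel function of $X^A$.
\end{Lem}

\begin{proof}[Proof of Lemma~\ref{le:post}]
For any $A$, full or not, and for $\eta\in\R^d$, set
$$
q_A(\eta)=\ESP\Big|\ESP\big(e^{i\langle\eta,A\rangle}\,\big|\,X^A\big)\Big|=\Big\|\int e^{i\langle\eta,a\rangle}Q_a\,\PR(A\in da)\Big\| .
$$
This is a continuous function with values in $[0,1]$. Since $Q_aQ_b=Q_{a+b}$ and $\Theta_cQ_a=Q_{ca}$, one has, for independent $A,A'$ and for $c>0$,
\begin{equation}\label{eq:q}
q_{A+A'}\le q_A\,q_{A'},\qquad q_{cA}(\eta)=q_A(c\eta).
\end{equation}

For a full $A$, let $W=\{\eta:q_A(\eta)=1\}$. This is the set of the $\eta$ for which $e^{i\langle\eta,A\rangle}$ is almost surely a Borel function of $X^A$, so it is an additive group. It does not depend on the choice of the full vector $A$, because the corresponding laws of $(A,X^A)$ are all equivalent. As $cA$ is full too, (\ref{eq:q}) shows that $cW=W$ for all $c>0$. Hence $W$ is a linear subspace. Write $A=B+C$, with $B\in W^\perp$ and $C\in W$. Since $i\langle\eta,A\rangle=\lim_nn(e^{i\langle\eta/n,A\rangle}-1)$, the vector $C$ is almost surely a Borel function of $X^A$. It therefore suffices to prove that $V^\perp\subseteq W$, that is,
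\begin{equation}\label{eq:WV}
W^\perp\subseteq V .
\end{equation}
We may assume that $W^\perp\neq\{0\}$.

Let $A_1,A_2,\ldots$ be independent vectors with independent standard exponential coordinates. By compactness, there is $\vartheta\in(0,1)$ such that $q_{A_1}\le\vartheta$ on $\{\eta\in W^\perp:1\le|\eta|\le4\}$. Take now $A=\sum_{j\ge1}j^{-2}A_j$. This vector is full, because $A_1$ is full and the rest of the series is arbitrarily small with positive probability. At least $|\eta|^{1/2}/2-1$ integers $j\ge1$ satisfy $1\le j^{-2}|\eta|\le4$. So (\ref{eq:q}) gives
$$
q_A(\eta)\le\vartheta^{|\eta|^{1/2}/2-1}\qquad\text{for all }\eta\in W^\perp,
$$
and $q_A$ is integrable over $W^\perp$. By Tonelli's theorem, the conditional law of $B$ given $X^A$ almost surely has an integrable characteristic function, and hence a density on $W^\perp$.

As $C$ is a function of $X^A$, the law of $(B,C,X^A)$ is then absolutely continuous with respect to the product of Lebesgue measure on $W^\perp$ and the law of $(C,X^A)$. Let $\overline Q_c$ be the conditional law of $X^A$ given $C=c$. Disintegrating with respect to $(B,C)$, we get $Q_{b+c}\ll\overline Q_c$ for almost every $(b,c)$ under the law of $(B,C)$. In particular, for some $c$, this relation holds for all $b$ in a subset of $W^\perp$ of positive Lebesgue measure.

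If (\ref{eq:WV}) failed, this subset would meet uncountably many cosets of $V\cap W^\perp$. By Lemma~\ref{le:V}, uncountably many pairwise singular probability measures would be absolutely continuous with respect to $\overline Q_c$, which is impossible.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{th:est}]
In view of Lemma~\ref{le:V}, only the estimator remains to be constructed. Let $A$ be full and integrable. Let $\tau_n$ be a Borel function of the first $n$ coordinates such that
$$
\tau_n(X^A)=\ESP\big(\Pi A\,\big|\,X^A(t_1),\ldots,X^A(t_n)\big).
$$
By Lemma~\ref{le:post} and martingale convergence, $\tau_n(X^A)\to\Pi A$ almost surely. So, for Lebesgue-almost every $a$, one has $\tau_n\to\Pi a$, $Q_a$-almost surely.

To remove the exceptional values of $a$, define $\widehat a_n(x)$, for a fixed $x\in\R^T$, as the vector of the lower medians of the coordinates of the random vector
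$$
\tau_n(x+X^A)-\Pi A .
$$
This is a Borel function of $x(t_1),\ldots,x(t_n)$. Fix any $a\in(0,+\infty)^d$, and let $\widetilde X$ have law $Q_a$ and be independent of $(A,X^A)$. Given $A$, the process $\widetilde X+X^A$ has law $Q_{a+A}$, and $a+A$ has a density. Hence $\tau_n(\widetilde X+X^A)-\Pi A\to\Pi a$ almost surely. By Fubini's theorem, for $Q_a$-almost every $x$, the random vectors $\tau_n(x+X^A)-\Pi A$ converge almost surely to the constant $\Pi a$. Their medians do so too, that is, $\widehat a_n(x)\to\Pi a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:alpha}]
The two cases exclude each other. Let $\mu$ be the law of $X$, and apply Theorem~\ref{th:est} with $d=1$, so that $Q_t=\mu^t$.

Suppose that $\psi e^{-\psi}$ is the Fourier transform of a finite signed measure. Then $V=\R$, and the laws $\mu^t$, $t>0$, are all equivalent. Given $\beta<\al$, let $S>0$ be independent of $X$, with Laplace transform $\exp(-x^{\beta/\al})$. The process $S^{1/\al}X$ has exponent $\psi^{\beta/\al}$, so it is $\sbs$. Its law is a mixture of the laws $\mu^t$, and is therefore equivalent to $\mu$. This is case (b).

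Otherwise, $V=\{0\}$. Then $c^\al$, and hence $c$, has a strongly consistent estimator, and the laws $\mu^t$ are pairwise singular. Let $\nu$ be a $\sbs$ law with $\beta\ne\al$, and let $\lambda=\mu\wedge\nu$. For $u\in(0,1)$, let $\lambda_u$ be the convolution of the images of $\lambda$ under $x\mapsto u^{1/\beta}x$ and $x\mapsto(1-u)^{1/\beta}x$. Its mass is $\|\lambda\|^2$, and the stability of $\nu$ and of $\mu$ gives
$$
\lambda_u\le\nu\qquad\text{and}\qquad\lambda_u\le\mu^{t(u)},\quad\text{where }t(u)=u^{\al/\beta}+(1-u)^{\al/\beta}.
$$
Since $\al\neq\beta$, the function $t(\cdot)$ takes infinitely many values. So, for every $n$, there are $n$ pairwise singular measures $\lambda_u$, all bounded by $\nu$. This forces $n\|\lambda\|^2\le1$. Thus $\lambda=0$, that is, $\mu\perp\nu$. This is case (a).
\end{proof}

\section{Proofs of Propositions~\ref{pr:LMSM} and~\ref{pr:univ}}\label{sec:appl}

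Denote by $\|\cdot\|_\al$ the scale parameter of a $\sas$ variable; thus $\|\int f\,d\mathrm Z_\al\|_\al^\al=\int|f|^\al$. For $u$ in a bounded set, and $v,v'$ in a compact interval $\mathcal H\subset(0,1)$,
\begin{equation}\label{eq:lip}
\|\XX(u,v)-\XX(u,v')\|_\al\le c\,|v-v'| .
\end{equation}
This follows from the mean value theorem. Indeed, differentiating the kernel in (\ref{eq:field}) with respect to $v$ only adds logarithmic factors, and the supremum over $\mathcal H$ of the modulus of this derivative stays bounded in $\mathrm L^\al(\R)$. Recall also that, by the Borel--Cantelli lemma, $\sas$ variables whose scale parameters decay geometrically tend to $0$ almost surely.

The H\"older condition of \cite{AH15} is replaced by the following lemma, which holds for every function $H:I\to(0,1)$.

\begin{Lem}\label{le:pigeon}
Let $\overline v\in(0,1)$, and let $D\subseteq I$ have positive outer Lebesgue measure. There are points $s_n<t_n$ in $D$ such that $h_n=t_n-s_n\to0$ and $|H(t_n)-H(s_n)|=o(h_n^{\overline v})$.
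\end{Lem}

\begin{proof}[Proof of Lemma~\ref{le:pigeon}]
Fix $n$. Some interval of length $1/n$ meets $D$ in a set of outer measure $\ell>0$. For each integer $k\ge2$, a maximal $\ell/(2k)$-separated subset of this set has at least $k$ points. At two of them, $s_n<t_n$, the values of $H$ differ by at most $1/(k-1)$. Thus $h_n^{-\overline v}|H(t_n)-H(s_n)|\le(2k/\ell)^{\overline v}/(k-1)$, which is less than $1/n$ when $k$ is large.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:LMSM}]
Let $D\subseteq I$ be any set of positive outer measure on which $H$ takes values in a compact interval $\mathcal H\subset(0,1)$; such sets exist. Apply Lemma~\ref{le:pigeon} with $\overline v=\max\mathcal H$, and pass to a subsequence along which $H(t_n)$ converges to some $v$. Set
$$
\Delta_n(Y)=h_n^{-H(t_n)}\big(Y(t_n)-Y(s_n)\big),\qquad g_n(s)=h_n^{-1/\al}k_v\Big(\frac{s-s_n}{h_n}\Big),
$$
where $k_v$ is the kernel of $\XX(1,v)$. Use (\ref{eq:lip}) first to replace $H(s_n)$ by $H(t_n)$, and then, after rescaling, to replace $k_{H(t_n)}$ by $k_v$. This gives
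\begin{equation}\label{eq:Delta}
\Big\|\Delta_n(Y)-\int g_n\,d\mathrm Z_\al\Big\|_\al\to0,\qquad\int|g_n|^\al=\int|k_v|^\al=:\varsigma>0 .
\end{equation}

Let $J_n=[s_n-h_n^{1/2},s_n+h_n^{1/2}]$. Both the length of $J_n$ and the integral of $|g_n|^\al$ outside $J_n$ tend to $0$. Passing to a further subsequence, we may assume that this integral and the scale parameter in (\ref{eq:Delta}) are at most $2^{-n}$, and that $\int_{J_m}|g_n|^\al\le2^{-m}$ for all $m>n$. The stable integrals of the $g_n$ over the disjoint sets $J_n\setminus\bigcup_{m>n}J_m$ are independent. Their scale parameters tend to $\varsigma^{1/\al}$, and their differences with $\Delta_n(Y)$ tend to $0$ almost surely. The strong law of large numbers then gives, for each $c>0$,
$$
\frac1N\sum_{n=1}^N\cos\Delta_n(cY)\xrightarrow[N\to+\infty]{a.s.}\exp(-c^\al\varsigma).
$$
So $Y$ and $2Y$ have singular laws on the countable set of the points $s_n,t_n$. This is case (a) of Theorem~\ref{th:alpha}, which in particular gives singularity when $\al'\ne\al$.

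Now let $Y'$ be a LMSM with parameters $(\al,H')$, where $\{H\ne H'\}$ is not a null set. After interchanging $H$ and $H'$ if necessary, we can choose $D$ above so that $H\ge H'+\eps$ on $D$, for some $\eps>0$. Since $s_n\ge0$, the kernel of $Y'(t_n)-Y'(s_n)$ equals $(t_n-s)^{H'(t_n)-1/\al}$ for $s\in(s_n,t_n)$. The same statistic $\Delta_n$, applied to $Y'$, therefore satisfies
$$
\|\Delta_n(Y')\|_\al\ge\al^{-1/\al}h_n^{H'(t_n)-H(t_n)}\ge\al^{-1/\al}h_n^{-\eps}.
$$
In view of (\ref{eq:Delta}), $h_n^{\eps/2}|\Delta_n|$ tends in probability to $0$ under the law of $Y$, and to $+\infty$ under that of $Y'$. These two laws are thus singular.
\end{proof}

For Proposition~\ref{pr:univ} we need two results from ergodic theory. First, an ergodic stationary infinitely divisible sequence is weakly mixing \cite{RZ}. Second, if $(\zeta_j)$ is stationary and weakly mixing, and $\varphi$ is a bounded Borel function, then, by the uniform Wiener--Wintner theorem \cite{Bo},
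\begin{equation}\label{eq:WW}
\sup_\theta\Big|\frac1J\sum_{j=1}^J\big(\varphi(\zeta_j)-\ESP\varphi(\zeta_0)\big)e^{ij\theta}\Big|\xrightarrow[J\to+\infty]{a.s.}0 .
\end{equation}

\begin{Lem}\label{le:WW}
Assume (\ref{eq:lass}) and the ergodicity of $(\zeta_j)$. Let $\varphi:\R\to\mathbb C$ be continuous outside $0$, with $|\varphi|\le1$, and set $y_j=\varphi(2^{jH_0}d_j)-\ESP\varphi(\zeta_0)$. Then
$$
R_J=\sup_\theta\Big|\frac1J\sum_{j=1}^Jy_je^{ij\theta}\Big|
$$
tends to $0$ in probability, and almost surely under (\ref{eq:coupl}).
\end{Lem}

\begin{proof}[Proof of Lemma~\ref{le:WW}]
Averaging over $n$ shifts of the summation index gives
$$
R_J\le\frac{4n}J+\frac1J\sum_{j=1}^J\sup_\theta\Big|\frac1n\sum_{k=1}^ny_{j+k}e^{ik\theta}\Big| .
$$
By (\ref{eq:lass}), the vector $(2^{(j+k)H_0}d_{j+k})_{1\le k\le n}$ converges in law to $(\zeta_k)_{1\le k\le n}$ as $j\to+\infty$. The coordinates of the limit are almost surely non-zero. So $\limsup_J\ESP R_J$ is at most the expectation of the supremum in (\ref{eq:WW}) taken at $J=n$, and this tends to $0$ as $n\to+\infty$.

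Under (\ref{eq:coupl}), Birkhoff's theorem gives, almost surely and for each rational $\eps>0$,
$$
\limsup_{J\to+\infty}\frac1J\sum_{j=1}^J\big|\varphi(2^{jH_0}d_j)-\varphi(\zeta_j)\big|\le\ESP\sup_{|z|\le\eps}|\varphi(\zeta_0+z)-\varphi(\zeta_0)| .
$$
The right-hand side tends to $0$ with $\eps$, and (\ref{eq:WW}) concludes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:univ}]
All limits below hold in probability, and almost surely under (\ref{eq:coupl}). Take $\varphi(x)=e^{i\log|x|}$, with $\varphi(0)=0$. Replacing $d_j$ by $2^{jH_0}d_j$ in $M_J$ only translates $\theta$, and leaves the maximum unchanged. Hence $\big|M_J-|\ESP\varphi(\zeta_0)|\big|\le R_J\to0$. The classical moment formula (see \cite[Example 25.10]{Sato})
$$
\ESP|\zeta_0|^p=(2\|\zeta_0\|_\al)^p\,\frac{\Gamma((1+p)/2)\,\Gamma(1-p/\al)}{\sqrt\pi\,\Gamma(1-p/2)}
$$
extends analytically to the strip $-1<\operatorname{Re}p<\al$. Take $p=i$, and use $|\Gamma(\frac12+iy)|^2=\pi/\cosh(\pi y)$ and $|\Gamma(1+iy)|^2=\pi y/\sinh(\pi y)$. This gives $|\ESP\varphi(\zeta_0)|=g(\al)$, and therefore $\widehat\al_J\to\al$.

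Next take a continuous $\varphi$ with values in $[0,1]$ and compact support in $\R\setminus\{0\}$, such that $\ESP\varphi(\zeta_0)>3/4$. When $R_J<1/12$, the choice $\theta=0$ shows that $2^{jH_0}d_j$ lies in the support of $\varphi$ for more than $2J/3$ indices $j\le J$. More than $J/2$ of them satisfy $j\ge J/10$. For these, $|j^{-1}\log_2|d_j|+H_0|\le c/J$, where $c$ depends only on $\varphi$. Hence $|\widehat H_J-H_0|\le c/J$ whenever $R_J<1/12$, and $\widehat H_J\to H_0$.
\end{proof}

\begin{proof}[Proof of Remark~\ref{rem:univ}]
The harmonizable models are obtained by replacing (\ref{eq:field}) with
$$
\XX(u,v)=\operatorname{Re}\int_\R(e^{ius}-1)|s|^{-v-1/\al}\,\widetilde{\mathrm Z}_\al(ds),
$$
where $\widetilde{\mathrm Z}_\al$ is a rotationally invariant complex $\sas$ random measure with Lebesgue control measure. Inequality (\ref{eq:lip}) holds for this field, for the same reason as before.

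Let $L=\XX(\cdot,H_0)$, and let $k$ be the kernel of $L(1)$. The kernel of $\zeta_j$ is $2^{j/\al}k(2^js)$ in the linear case, and $2^{-j/\al}k(2^{-j}s)$ in the harmonizable case. The restrictions of the random measure to the sets $\{2^n\le|s|<2^{n+1}\}$, $n\in\Z$, are independent, and identically distributed after rescaling. In both cases $(\zeta_j)$ is a stationary factor of this sequence, so it is ergodic.

For $Y(t)=\XX(t,H(t))$, take $L(u)=\XX(t_0+u,H_0)-\XX(t_0,H_0)$, which has the law of $\XX(\cdot,H_0)$. By (\ref{eq:lip}), $\|Y(t_0+u)-Y(t_0)-L(u)\|_\al=O(u^\gamma)$ as $u\to0^+$. This gives (\ref{eq:lass}). It also shows that $2^{jH_0}d_j-\zeta_j$ has scale parameter $O(2^{-j(\gamma-H_0)})$, which gives (\ref{eq:coupl}).
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ay} A. Ayache, \emph{Harmonizable fractional stable motion: asymptotically normal estimators for both parameters}, Electron. J. Stat. \textbf{18} (2024).
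\bibitem{AH15} A. Ayache and J. Hamonier, \emph{Linear multifractional stable motion: wavelet estimation of $H(\cdot)$ and $\al$ parameters}, Lith. Math. J. \textbf{55} (2015); arXiv:1304.2995.
\bibitem{AH17} A. Ayache and J. Hamonier, \emph{Uniformly and strongly consistent estimation for the Hurst function of a linear multifractional stable motion}, Bernoulli \textbf{23} (2017), 1365--1407.
\bibitem{Be} A. Beurling, \emph{On analytic extension of semigroups of operators}, J. Funct. Anal. \textbf{6} (1970), 387--400.
\bibitem{Bo} J. Bourgain, \emph{Double recurrence and almost sure convergence}, J. Reine Angew. Math. \textbf{404} (1990), 140--161.
\bibitem{CR} S. D. Chatterji and S. Ramaswamy, \emph{Mesures gaussiennes et mesures produits}, S\'eminaire de Probabilit\'es XVI, Lecture Notes in Math. \textbf{920}, Springer, 1982.
\bibitem{Dang} T. T. N. Dang, \emph{Estimation of the multifractional function and the stability index of linear multifractional stable processes}, ESAIM Probab. Stat. \textbf{24} (2020), 1--20.
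\bibitem{DI} T. T. N. Dang and J. Istas, \emph{Estimation of the Hurst and the stability indices of a $H$-self-similar stable process}, Electron. J. Stat. \textbf{11} (2017); arXiv:1506.05593.
\bibitem{Do} J. L. Doob, \emph{Application of the theory of martingales}, Le Calcul des Probabilit\'es et ses Applications, CNRS, Paris, 1949, 23--27.
\bibitem{Fe} J. Feldman, \emph{Equivalence and perpendicularity of Gaussian processes}, Pacific J. Math. \textbf{8} (1958), 699--708.
\bibitem{Ha} J. H\'ajek, \emph{On a property of normal distributions of any stochastic process}, Czechoslovak Math. J. \textbf{8} (1958), 610--618.
\bibitem{HS} L. V. Hoang and E. Spodarev, \emph{Non-ergodic inference for stationary-increment harmonizable stable processes}, arXiv:2408.09950.
\bibitem{Ka} T. Kato, \emph{A characterization of holomorphic semigroups}, Proc. Amer. Math. Soc. \textbf{25} (1970), 495--498.
\bibitem{LG} R. Le Gu\'evel, \emph{An estimation of the stability and the localisability functions of multistable processes}, Electron. J. Stat. \textbf{7} (2013); arXiv:1005.1519.
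\bibitem{Mar} M. Marques, \emph{A study on Lebesgue decomposition of measures induced by stable processes}, Technical Report, Center for Stochastic Processes, University of North Carolina, 1987.
\bibitem{MC} M. Marques and S. Cambanis, \emph{Dichotomies for certain product measures and stable processes}, Technical Report 287, Center for Stochastic Processes, University of North Carolina, 1990.
\bibitem{MOP} S. Mazur, D. Otryakhin and M. Podolskij, \emph{Estimation of the linear fractional stable motion}, Bernoulli \textbf{26} (2020); arXiv:1802.06373.
\bibitem{MP} F. Mies and M. Podolskij, \emph{Estimation of mixed fractional stable processes using high-frequency data}, Ann. Statist. \textbf{51} (2023); arXiv:2208.07453.
\bibitem{Mi} J. Mineka, \emph{A criterion for tail events for sums of independent random variables}, Z. Wahrsch. Verw. Gebiete \textbf{25} (1973), 163--170.
\bibitem{RZ} J. Rosi\'nski and T. \.Zak, \emph{The equivalence of ergodicity and weak mixing for infinitely divisible processes}, J. Theoret. Probab. \textbf{10} (1997), 73--86.
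\bibitem{ST} G. Samorodnitsky and M. S. Taqqu, \emph{Stable Non-Gaussian Random Processes}, Chapman \& Hall, 1994.
\bibitem{Sato} K. Sato, \emph{L\'evy Processes and Infinitely Divisible Distributions}, Cambridge University Press, 1999.
\bibitem{Stein} M. L. Stein, \emph{Interpolation of Spatial Data: Some Theory for Kriging}, Springer, 1999.
\bibitem{StT} S. Stoev and M. S. Taqqu, \emph{Stochastic properties of the linear multifractional stable motion}, Adv. in Appl. Probab. \textbf{36} (2004), 1085--1115.
\bibitem{Ta} K. Takashima, \emph{Sample path properties of ergodic self-similar processes}, Osaka J. Math. \textbf{26} (1989), 159--189.
\end{thebibliography}

\end{document}
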